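\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ce}{{\mathcal E}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\PiGW}{\Pi_{\mathrm{GW}}}
\newcommand{\Pidis}{\Pi_{\mathrm{dis}}}
\newcommand{\PiL}{\Pi_{\text{L\'evy}}}

\title[$\beta$-coalescents and the growth of stable trees]
{$\beta$-coalescents and the growth of stable Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Delmas proved that pruning a stable Galton-Watson tree with
$n$ labeled leaves produces the jump chain of the
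$\beta(1+\alpha,1-\alpha)$-coalescent, for $\alpha\in[1/2,1)$. We give a
short and elementary proof. The tree is grown by Marchal's algorithm with
one extra leaf, and its law does not depend on the order in which the
leaves arrive. When the extra leaf comes last, it selects the node to be
cut. When it comes first, the other leaves follow a P\'olya urn, which
gives the coalescence rates and the law of the pruned tree at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}
\label{sec:framework}

Several coalescent processes can be obtained by cutting down a random
tree. Goldschmidt and Martin \cite{gm} found the Bolthausen-Sznitman
coalescent in the random recursive tree. Abraham and Delmas found the
$\beta(3/2,1/2)$-coalescent in the uniform binary tree \cite{ad13}, and
then the $\beta(1+\alpha,1-\alpha)$-coalescents in stable Galton-Watson
(GW) trees \cite{ad15}. Pitters \cite{pitters} later obtained the arcsine
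coalescent from preferential attachment trees. This note gives a simpler
proof of the main theorem of \cite{ad15}.

Throughout, $\alpha\in[1/2,1)$ is fixed and $[n]=\{1,\ldots,n\}$. The
$\beta(1+\alpha,1-\alpha)$-coalescent is the $\Lambda$-coalescent
\cite{pitman} with $\Lambda(dx)=(x/(1-x))^\alpha\,dx$. When $n$ blocks
are present, each set of $k\geq 2$ blocks merges at rate:
\begin{equation}
\label{eq:rate}
\lambda_{n,k}=\int_0^1x^{k-2}(1-x)^{n-k}\,\Lambda(dx)
=\frac{\Gamma(k-1+\alpha)\,\Gamma(n-k+1-\alpha)}{\Gamma(n)}\cdot
\end{equation}
Put $\lambda_n=\sum_{k=2}^n\binom nk\lambda_{n,k}$. We write
$\Pidis^{[n]}$ for the jump chain of this coalescent on $[n]$. It starts
from the singletons, merges each set of $k$ among its $b$ current blocks
with probability $\lambda_{b,k}/\lambda_b$, and stays constant once a
single block is left.

The stable GW tree $T$ has offspring generating function:
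\[
g(r)=r+\alpha(1-r)^{1/\alpha}.
\]
As $g'(0)=0$, no node has exactly one child. Under $\bP_n$, the tree $T$
is conditioned to have $n$ leaves, and these are labeled by $[n]$
uniformly at random. Let $k_v$ be the number of children of a node $v$,
and call $v$ internal if it is not a leaf. In a tree with $m$ leaves,
counting the nodes other than the root gives:
\begin{equation}
\label{eq:leaves}
\sum_{v\text{ internal}}(k_v-1)=m-1.
\end{equation}

Trees grow upwards. To \emph{cut} a tree at an internal node $v$ is to
erase everything above $v$, so that $v$ becomes a leaf, and to gather all
the erased labels into one label carried by $v$. A \emph{pruning step} on
a tree with $m\geq 2$ leaves is a cut at an internal node $v$ chosen with
probability $(k_v-1)/(m-1)$. Starting from $T$, pruning steps are repeated
until only the root remains. After $i$ steps, the labels of the leaves
form a partition $\PiGW^{[n]}(i)$ of $[n]$. The process $\PiGW^{[n]}$ is
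kept constant after the last step.

\subsection{Main result}

We prove the following statement, which is Theorem 1.1 of \cite{ad15}.

\begin{theo}
\label{th:main}
Let $\alpha\in[1/2,1)$ and $n\geq 1$. Under $\bP_n$, the process
$\PiGW^{[n]}$ has the law of the jump chain $\Pidis^{[n]}$ of the
$\beta(1+\alpha,1-\alpha)$-coalescent.
\end{theo}

The proof rests on one observation. Marchal's algorithm \cite{marchal}
grows $T$ leaf by leaf, attaching the new leaf to an internal node $v$
with weight $k_v\alpha-1$ and to an edge with weight $1-\alpha$. An
internal node and the edge below it therefore have total weight
$\alpha(k_v-1)$, which is proportional to the pruning probability. So a
pruning step can be carried out by adding an extra leaf and cutting at its
parent. Since the leaves may be added in any order, we can also put the
extra leaf in first. The law of the cut is then read off a P\'olya urn.

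\begin{rem}
The only earlier proof for general $\alpha$ that we know of is the one in
\cite{ad15}. It starts from the explicit law of $T$ under $\bP_n$, quoted
from \cite{dlg,marchal}. It obtains the mean degree of the root from a
bivariate generating function, and $\lambda_n$ from a Laplace exponent.
It then evaluates two sums over grafted trees, one for the first merger
and one for the pruned tree. Here the mean degree, the total rate
$\lambda_n$ and the probability of having $n$ leaves are never computed,
and the proof of Theorem \ref{th:main} uses no outside result.
\end{rem}

\begin{rem}
The reduction to a single pruning step is the usual one, see
\cite{gm,ad13,ad15}. The growth algorithm and Lemma \ref{lem:growth} are
due to Marchal \cite{marchal}, and to R\'emy \cite{remy} for
$\alpha=1/2$; we include the short proof. Urn arguments are standard for
such algorithms, see for instance \cite{cfw}. The set $A^*$ of Section
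\ref{sec:proof} is the last block of the coarse spinal partition, whose
law is known from Haas, Pitman and Winkel \cite{hpw}. What we add is the
identification of the pruning step with the arrival of a leaf, and the
exchange of order that this allows.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:growth} presents the growth algorithm, and Section
\ref{sec:proof} proves Theorem \ref{th:main}. Section \ref{sec:levy} is a
complement: it recalls how the L\'evy tree version, Theorem 1.2 of
\cite{ad15}, follows from Theorem \ref{th:main}.

\section{Growth of stable GW trees}
\label{sec:growth}

\subsection{Labeled trees}

The pruning ignores the order of the children of a node, so we work with
unordered trees. For a finite non-empty set $S$, let $\T_S$ be the finite
set of rooted unordered trees whose leaves are labeled bijectively by $S$
and in which no node has exactly one child. If $S$ has one element, the
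tree is a single leaf. Let $\bQ_S$ be the probability on $\T_S$
proportional to:
\[
w(\bt)=\prod_{v\in\bt}g^{(k_v)}(0),
\]
where the product is over all the nodes, leaves included. Differentiating
$g$ gives:
\begin{equation}
\label{eq:deriv}
g(0)\,g''(0)=1-\alpha,\qquad
g(0)\,g^{(k+1)}(0)=(k\alpha-1)\,g^{(k)}(0)\quad\text{for }k\geq 2.
\end{equation}

\begin{lem}
\label{lem:law}
Under $\bP_n$, the unordered labeled tree $T$ has law $\bQ_{[n]}$.
\end{lem}

\begin{proof}
Under $\bP_n$, the probability of an ordered labeled tree with $n$ leaves
is proportional to $\prod_v g^{(k_v)}(0)/k_v!$. The labels distinguish the
children of every node, so each $\bt\in\T_{[n]}$ can be ordered in exactly
$\prod_v k_v!$ ways.
\end{proof}

\subsection{Marchal's algorithm}

We add an edge below the root, called the \emph{stem}, so that every node
has one edge below it. The \emph{sites} of a tree are its edges and its
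internal nodes. An edge has weight $1-\alpha$, and an internal node $v$
has weight $k_v\alpha-1\geq 0$. Thus:
\begin{equation}
\label{eq:key}
\text{an internal node $v$ and the edge below it weigh $\alpha(k_v-1)$
together.}
\end{equation}
The remaining sites are the edges below the leaves. By \eqref{eq:leaves},
a tree with $m$ leaves therefore has total weight:
\begin{equation}
\label{eq:total}
\alpha(m-1)+m(1-\alpha)=m-\alpha.
\end{equation}

To \emph{insert} a new label, choose a site with probability proportional
to its weight. If the site is a node, give it a new leaf as an additional
child. If the site is an edge, create a node in its middle and give that
node a new leaf as its second child; when the edge is the stem, the new
node becomes the root. The new leaf carries the new label.

\begin{lem}[Marchal]
\label{lem:growth}
List the elements of $S$ in any fixed order. Start from a single leaf
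carrying the first one, and insert the others in turn. The resulting tree
has law $\bQ_S$.
\end{lem}

\begin{proof}
By induction, it suffices to insert a label $j\notin S$ in a tree with law
$\bQ_S$. Each $\bt'\in\T_{S\cup\{j\}}$ arises from exactly one tree
$\bt\in\T_S$ and one site of $\bt$: delete the leaf $j$, and suppress its
parent if only one child is left. By \eqref{eq:deriv}, $w(\bt')$ is
$w(\bt)$ times the weight of that site. By \eqref{eq:total}, the total
weight of the sites does not depend on $\bt$. So $\bt'$ is obtained with
probability proportional to $w(\bt')$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

The theorem follows by iterating one lemma, which gives the joint law of
the merged labels and the pruned tree. For $B\subset S$, let
$S/B=(S\setminus B)\cup\{B\}$ be the label set in which the elements of
$B$ have been gathered into one label.

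\subsection{The first pruning step}

\begin{lem}
\label{lem:step}
Let $S$ have $n\geq 2$ elements and let $T$ have law $\bQ_S$. Perform one
pruning step on $T$. Let $A$ be the set of merged labels and $R$ the
resulting tree. For every $B\subset S$ with $k\geq 2$ elements and every
$\bt\in\T_{S/B}$, we have:
\[
\P(A=B,\ R=\bt)=\frac{\lambda_{n,k}}{\lambda_n}\,\bQ_{S/B}(\bt).
\]
\end{lem}

\begin{proof}
Let $*\notin S$ be an extra label and let $T^*$ have law
$\bQ_{S\cup\{*\}}$. Let $A^*$ be the set of labels of $S$ lying above the
parent of $*$. Let $R^*$ be the tree $T^*$ cut at that parent, with the
new leaf labeled $A^*$. We compute the probability of the event
$\ce=\{A^*=B,\ R^*=\bt\}$ twice, using Lemma \ref{lem:growth} with two
different orders.

\medskip\noindent
\emph{The extra leaf comes last.}
We obtain $T^*$ by inserting $*$ in $T$. If $*$ is inserted in the edge
below a leaf, then $A^*$ has one element and $\ce$ fails. Otherwise, it is
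inserted at an internal node $v$ or in the edge below $v$. In both cases,
$A^*$ is the set of labels above $v$ in $T$, and $R^*$ is the tree $T$ cut
at $v$. By \eqref{eq:key} and \eqref{eq:total}, given $T$, the node $v$ is
selected in this way with probability $\alpha(k_v-1)/(n-\alpha)$. A
pruning step selects it with probability $(k_v-1)/(n-1)$. Hence:
\begin{equation}
\label{eq:last}
\P(\ce)=\frac{\alpha(n-1)}{n-\alpha}\,\P(A=B,\ R=\bt).
\end{equation}

\medskip\noindent
\emph{The extra leaf comes first.}
We start from $*$, insert the labels of $B$, and then insert those of
$S\setminus B$. The first label of $B$ creates a node $u$, which is from
then on the most recent common ancestor of that label and $*$. So $A^*=B$
if and only if $u$ remains the parent of $*$ and the labels of $S$ placed
above $u$ are exactly those of $B$. This amounts to two conditions.
\begin{enumerate}
\item[(i)] \emph{The other $k-1$ labels of $B$ avoid the stem and the edge
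below $*$.} When $i$ labels of $B$ are present, the tree has $i+1$ leaves.
The allowed sites then have total weight
$(i+1-\alpha)-2(1-\alpha)=i-1+\alpha$.

\item[(ii)] \emph{The $n-k$ labels of $S\setminus B$ avoid $u$ and the
sites above $u$.} The allowed sites are exactly the sites of the tree cut
at $u$, with the same weights. When this cut tree has $j$ leaves, their
total weight is $j-\alpha$.
\end{enumerate}
During these $n-1$ insertions, the weight of the whole tree takes the
values $2-\alpha,\ldots,n-\alpha$. None of these totals depends on the
shape of the tree. Therefore, conditionally on (i) and (ii), each label
of $S\setminus B$ chooses a site of the cut tree with probability
proportional to its weight. The cut tree starts as a single leaf, so $R^*$
has conditional law $\bQ_{S/B}$ by Lemma \ref{lem:growth}. We get:
\begin{equation}
\label{eq:first}
\P(\ce)=\frac{\prod_{i=1}^{k-1}(i-1+\alpha)\ \prod_{j=1}^{n-k}(j-\alpha)}
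{\prod_{m=2}^{n}(m-\alpha)}\ \bQ_{S/B}(\bt).
\end{equation}

\medskip\noindent
\emph{Comparison.}
By \eqref{eq:rate}, the numerator in \eqref{eq:first} equals
$\lambda_{n,k}\,\Gamma(n)/(\Gamma(\alpha)\Gamma(1-\alpha))$. So
\eqref{eq:last} and \eqref{eq:first} give:
\[
\P(A=B,\ R=\bt)=c_n\,\lambda_{n,k}\,\bQ_{S/B}(\bt),
\]
where $c_n$ depends only on $n$ and $\alpha$. Summing over $\bt$ and $B$
yields $c_n\lambda_n=1$.
\end{proof}

\subsection{The following steps}

We show by induction on $i$ that, given
$\PiGW^{[n]}(0),\ldots,\PiGW^{[n]}(i)$, the tree obtained after $i$ steps
has law $\bQ_\pi$, where $\pi=\PiGW^{[n]}(i)$. For $i=0$, this is Lemma
\ref{lem:law}. Assume that it holds for $i$. If $\pi$ has one block,
nothing changes afterwards. If $\pi$ has $b\geq 2$ blocks, apply Lemma
\ref{lem:step} with $S=\pi$, identifying a set of merged blocks with
their union. Given the past partitions, each set of $k$ blocks merges next
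with probability $\lambda_{b,k}/\lambda_b$. Given also the new partition
$\pi'$, the new tree has law $\bQ_{\pi'}$. This completes the induction,
and shows that $\PiGW^{[n]}$ is a Markov chain with the initial state and
the transitions of $\Pidis^{[n]}$. Theorem \ref{th:main} is proved. \qed

\section{Pruning of the stable L\'evy tree}
\label{sec:levy}

Unlike the previous sections, this one quotes results on L\'evy trees. The
deduction follows Section 4 of \cite{ad15}, and we claim no novelty for
it.

Let $\gamma=1/\alpha\in(1,2)$. Let $\N$ be the excursion measure of the
L\'evy tree $\ct$ with branching mechanism $\lambda\mapsto\lambda^\gamma$,
and let $\N^{(s)}$ be its law given that its total mass $\sigma$ equals
$s$. Given $\ct$, each branching point $x$ is marked independently, at an
exponential time whose rate is its mass $\Delta_x$. Independently of the
marks, leaves $F_1,F_2,\ldots$ are sampled from the normalized mass
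measure. Two distinct integers $i$ and $j$ are in the same block at time
$\theta$ if a common ancestor of $F_i$ and $F_j$ is marked by then. Let
$\PiL^{[n]}$ be the sequence of successive partitions induced on $[n]$.

\begin{cor}[\cite{ad15}, Theorem 1.2]
Under $\N^{(1)}$, the family $(\PiL^{[n]},\,n\geq 1)$ has the law of
$(\Pidis^{[n]},\,n\geq 1)$, where the latter chains come from a single
$\beta(1+\alpha,1-\alpha)$-coalescent on the positive integers.
\end{cor}

\begin{proof}
Given $\ct$, let $M$ be an independent Poisson variable with mean
$\sigma$. Let $\hat T$ be the sub-tree spanned by the root and
$F_1,\ldots,F_M$. We use two facts, valid under
$\N[\,\cdot\,|\,M\geq 1]$.
\begin{itemize}
\item By \cite[Theorem 3.2.1]{dlg}, the shape $T$ of $\hat T$ is a GW tree
with offspring generating function $g$. Given $T$, the edge lengths, stem
included, are independent and exponential with rate $\gamma$.
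\item By \cite[Theorem 6.1]{adh}, given $\hat T$, its edges and branching
points receive their first marks independently. At time $\theta$, a
branching point with $k$ children is unmarked with probability
$(1+\theta)^{\gamma-k}$, and an edge of length $h$ is unmarked with
probability $\exp(-\gamma h((1+\theta)^{\gamma-1}-1))$.
\end{itemize}
For an internal node $v$ of $T$, let $\zeta_v$ be the time of the first
mark on $v$ or on the edge below it. Integrating over the edge lengths, we
see that, given $T$, the $\zeta_v$ are independent and $\zeta_v>\theta$
with probability:
\[
(1+\theta)^{\gamma-k_v}(1+\theta)^{1-\gamma}=(1+\theta)^{1-k_v}.
\]
Thus $\log(1+\zeta_v)$ is exponential with rate $k_v-1$. At time
$\zeta_v$, the labels above $v$ merge, unless they are already in one
block. Marks on the edges below the leaves have no effect. By lack of
memory, the successive mergers are therefore pruning steps. The labeling
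is uniform by exchangeability, so Theorem \ref{th:main} shows that
$\PiL^{[n]}$ has the law of $\Pidis^{[n]}$ under $\N[\,\cdot\,|\,M=n]$.

This last measure is a mixture of the $\N^{(s)}$. By the scaling property,
the tree under $\N^{(s)}$ is a dilation of the tree under $\N^{(1)}$ in
which all the $\Delta_x$ are multiplied by $s^\alpha$. This changes the
times of the marks but not their order. Hence the law of $\PiL^{[n]}$
under $\N^{(s)}$ does not depend on $s$, and is that of $\Pidis^{[n]}$.

Finally, in both families, the chain on $[m]$ for $m\leq n$ is obtained
from the chain on $[n]$ by restricting to $[m]$ and deleting the
repetitions before absorption. The joint laws therefore agree.
\end{proof}

\end{document}
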